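\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=6.1in,textheight=8.8in,centering]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\MM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\title[Equations with exponential polynomial coefficients]
{Meromorphic solutions of first-order algebraic differential equations
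with exponential polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider algebraic differential equations $F(f,f')=0$ whose
coefficients are exponential polynomials of arbitrary order. If the
equation has movable branch points, we prove that each meromorphic
solution is algebraic over the differential field of the coefficients
and is a quotient of exponential polynomials. The case $f'=R(e^z,f)$ is
a recent theorem of Zhong, Meng and Yuan. Algebraicity also holds for
coefficients formed from Airy functions, from error functions, or from
$E$-functions. It fails for general differentially algebraic
coefficients, as we show by an explicit Abel equation over a Liouvillian
field. The proof estimates the dimension of a space of quadratic
differential polynomials by means of valuations along a ray, and uses
this estimate to remove the exponentials from the equation.
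\end{abstract}

\maketitle

\section{Introduction}

A first-order equation whose general solution is branched can have
single-valued solutions, but one expects them to be no more
transcendental than its coefficients. For rational coefficients this
is the theorem of Malmquist~\cite{Malmquist}. Its classical extensions,
for which see Eremenko~\cite{Eremenko}, treat solutions that grow faster
than the coefficients. They leave aside solutions of the same growth.

The first test case was proposed by Gundersen and Laine~\cite{GL} and
recorded in \cite[Question~6.2]{Gundersen}. It was settled by Zhong,
Meng and Yuan~\cite[Theorem~1.1]{ZMY}: the meromorphic solutions of a
non-Riccati equation $f'=R(e^z,f)$ are rational functions of some
$e^{z/q}$. Their proof rests on Guillot's classification of vector
fields on surfaces~\cite{Guillot}. Coefficients involving both $z$ and
$e^z$, or both $e^z$ and $e^{\sqrt2z}$, already lead to a threefold.
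We give a different argument, which restricts neither the number and
order of the exponentials nor the degree of the equation in $f'$.

Write $\MM(\C)$ for the field of meromorphic functions in the plane.
Let $K$ be a differential subfield containing $\C$, and let
$F\in K[X,Y]$ be irreducible, with $F_Y\ne0$. The equation
\begin{equation}\label{eq:main}
 F(f,f')=0
\end{equation}
defines a derivation $D$, with $DX=Y$, on the function field of $F=0$.
It is called \emph{Fuchsian} if $D$ preserves the local ring of every
place over $\ol K$. This is the algebraic form of the absence of
movable branch points~\cite[Section~1]{Eremenko}. An explicit equation
$f'=R(f)$, $R\in K(X)$, is Fuchsian exactly when $R$ is a polynomial of
degree at most two~\cite[Lemma~2.4]{ZMY}.

\begin{theorem}\label{thm:main}
Let $Q_1,\dots,Q_n\in\C[z]$ and $K\subset\C(z,e^{Q_1},\dots,e^{Q_n})$.
If \eqref{eq:main} is not Fuchsian, then every solution $f\in\MM(\C)$
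is algebraic over $K$. Moreover, every $f\in\MM(\C)$ algebraic over
$K$ satisfies
\begin{equation}\label{eq:form}
 f\in\C(z,e^{Q_1/q},\dots,e^{Q_n/q})
\end{equation}
for some positive integer $q$.
\end{theorem}

For $K=\C(e^z)$ and $\deg_YF=1$ we recover the theorem of~\cite{ZMY},
because $\C(e^{z/q})$ is algebraically closed in $\C(z,e^{z/q})$.
The second assertion also answers a problem of Guo, Sun and
Wang~\cite{GSW} on entire functions integral over exponential
polynomials; see Corollary~\ref{cor:integral}. They solved it in a
generic case, with a square-free discriminant, and Ritt~\cite{Ritt}
had treated exponential sums with constant coefficients.

The method applies beyond elementary functions. Say that a system
$Y'=AY$ over $\C(z)$ is \emph{pure of order $\rho\in\Q_{>0}$} if its
finite singularities are regular and it has a formal fundamental
matrix at infinity of the form
\begin{equation}\label{eq:formal}
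 \widehat H(z)\,z^Je^{Bz^\rho},\qquad
 \widehat H\in GL_m\bigl(\C((z^{-1/\nu}))\bigr),\quad \nu\rho\in\Z.
\end{equation}
Here $B$ and $J$ are commuting constant matrices, $B$ is diagonal, and
$J$ has real eigenvalues.

\begin{theorem}\label{thm:linear}
Let $P_0$ be generated over $\C(z)$ by the entries of a local
fundamental matrix of a pure system of order $\rho$. If $\rho\le1$,
finitely many functions $e^Q$, $Q\in\C[z]$, may be adjoined as well.
Suppose that $\C(z)\subset K\subset P_0\cap\MM(\C)$. If \eqref{eq:main}
is not Fuchsian, then every solution $f\in\MM(\C)$ is algebraic
over $K$.
\end{theorem}

This covers the Airy functions ($\rho=3/2$) and the error function
($\rho=2$). With $\rho=1$ it covers the Bessel functions
$J_n(\lambda z)$ together with all exponential polynomials. By
Andr\'e's structure theorem~\cite{Andre}, it also covers any finite
family of $E$-functions in the strict sense.

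The most natural common generalization would allow any coefficients
that satisfy algebraic differential equations. That statement is false.

\begin{theorem}\label{thm:counter}
There is a Liouvillian extension $K\subset\MM(\C)$ of $\C(z)$,
generated by three exponential polynomials and one further entire
function, and an equation
\[
 f'=a_1f+a_3f^3,\qquad a_1,a_3\in K,\quad a_3\ne0,
\]
with an entire solution that is transcendental over $K$.
\end{theorem}

The idea of the positive results is as follows. A movable branch point
is a place at which $D$ has a pole. A function $\psi$ of $f$ and $f'$
with poles only at such places becomes holomorphic in $z$ once a
denominator from $K$ is cleared. All its derivatives then obey one
growth bound. We deduce that the products $\psi^{(i)}\psi^{(j)}$,
$i+j\le M$, span a space of dimension $O(M)$ over the coefficients of
lower order. This forces the Puiseux coefficients of $\psi$ at the
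branch point into a finite-dimensional space, and the exponentials of
highest order can then be eliminated.

Section~\ref{sec:fields} contains the algebraic preparation.
Sections~\ref{sec:sector}--\ref{sec:descent} carry out the elimination
in a single sector. The global theorems follow in
Section~\ref{sec:global}, and Section~\ref{sec:examples} is devoted to
the limits of the results.

\section{Differential curves and movable branch points}
\label{sec:fields}

Fields have characteristic zero, and a bar denotes algebraic closure.
Two standard facts will be used repeatedly. The derivations of two
extensions of a differential field extend jointly to any free
compositum. A differential field is linearly disjoint, over its own
constants, from the constants of any differential extension.

\subsection{Polar places}

A \emph{differential curve} is a differential field extension $L/K$
that is finitely generated and of transcendence degree one. Put
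$\wt L=L\ol K$. Let $p$ be a place of $\wt L/\ol K$, with local
parameter $x$. Its local ring is preserved by $D$ unless $Dx$ has a
pole at $p$. In that case we call $p$ \emph{polar} and put
$e_p=1-\ord_pDx\ge2$. Then
\begin{equation}\label{eq:order}
 \ord_pD\phi=\ord_p\phi-e_p\qquad\text{whenever }\ord_p\phi\ne0.
\end{equation}

Fix $x\in L\setminus\ol K$. At almost every place, some $x-c$ is a local
parameter and $Dx$ is finite. Hence there are finitely many polar
places. For the same reason they are unchanged by a \emph{base change},
that is, by passage to a differential curve $LK'/K'$ with $K'\supset K$.

Assume that a polar place $p$ exists. Let $\cA$ be the ring of elements
of $L$ with poles only at polar places. It is stable under $D$ and has
fraction field $L$. Each of its elements is the difference of two
elements having a pole at every polar place.

By \eqref{eq:order}, the completion at $p$ contains a unique $\tau$ of
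positive order with $D\tau=1$, and its order is $e_p$. Thus $\wt L$
embeds in the Puiseux field
\[
 \Pi=\bigcup_{m\ge1}\ol K((\tau^{1/m})),
\]
on which $D$ differentiates both the coefficients and $\tau$. The map
\begin{equation}\label{eq:hat}
 a\longmapsto\hat a=\sum_{j\ge0}\frac{(-\tau)^j}{j!}D^ja
\end{equation}
is an isomorphism of $\ol K$ onto the field $\sC$ of constants of $\Pi$.
We may therefore also regard $\Pi$ as the Puiseux field $\Pi(\sC)$ over
$\sC$, with derivation $d/d\tau$. Since $L$ contains a local parameter
at $p$ and $e_p\ge2$,
\begin{equation}\label{eq:branched}
 K\subset\sC[[\tau]],\qquad L\not\subset\sC((\tau)).
\end{equation}

\begin{lemma}\label{lem:canonical}
To each differential curve with a polar place one can attach an element
$h(L/K)\in\cA$, transcendental over $K$, which is unchanged by base change.
\end{lemma}

\begin{proof}
For a polar place $p$, choose $s$ with $s^{e_p}=\tau$. Let $m$ be the
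least pole order of a nonconstant function whose only pole is $p$.
Exactly one such function $g_p$ has an expansion in $\ol K((s))$ with
leading term $s^{-m}$ and constant term zero. The power $g_p^{e_p}$ is
independent of the choice of $s$. The sum $h=\sum_pg_p^{e_p}$ is fixed by
$\operatorname{Gal}(\wt L/L)$, so it lies in $L$. It has a pole at each
polar place, and its construction commutes with base change.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $L\subset\Pi(\sC)$ be a differential subfield. Let $Y$ be an
invertible matrix over a differential extension of $L$, with $DY=AY$,
where $A$ has entries in $L\cap\sC[[\tau]]$. For some algebraically
closed $\sC'\supset\sC$, the inclusion extends to a differential
embedding $L(Y)\to\Pi(\sC')$ that sends $Y$ into $GL_m(\sC'[[\tau]])$.
\end{lemma}

\begin{proof}
Choose a solution $Y_0\in GL_m(\sC[[\tau]])$. In a free compositum of
$L(Y)$ and $\Pi(\sC)$ over $L$, the matrix $T=Y_0^{-1}Y$ is constant.
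By linear disjointness this compositum is the fraction field of
$\Pi(\sC)\otimes_\sC\sC(T)$. Take $\sC'=\ol{\sC(T)}$.
\end{proof}

\subsection{Series with real exponents}

Let $\kappa$ be algebraically closed and let $\Gamma$ be a
$\Q$-subspace of $\mathbb R$. A \emph{grid} is a finitely generated
submonoid of $\Gamma\cap[0,\infty)$. It has finitely many points below
any bound. The series $\sum c_\gamma t^\gamma$, $c_\gamma\in\kappa$,
supported in a translate of a grid form an algebraically closed field
$\TT(\kappa,\Gamma)$; see \cite[Chapter~3]{vdH}. We give it the absolute
value $\exp(-\min\supp)$. By Dickson's lemma, finitely many series of
absolute value at most one are supported in a common grid.

\begin{lemma}\label{lem:finite-sum}
Let $k(u^\mu:\mu\in\Q^n)$ be a differential field with constants $\C$,
where $k\supset\C$ is a differential subfield, $u_1,\dots,u_n$ are
algebraically independent over $k$, and $Du_j/u_j\in k$. Suppose that
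$\psi$ is algebraic over this field and is annihilated by a nonzero
operator in $\ol k[D]$. Then $\psi$ is a finite sum
$\sum c_\mu u^\mu$ with $c_\mu\in\ol k$.
\end{lemma}

\begin{proof}
Identify $\Q^n$ with a subspace $\Gamma\subset\mathbb R$ and expand
$\psi=\sum c_\mu u^\mu$ in $\TT(\ol k,\Gamma)$. Derivations extend
uniquely to algebraic extensions, so $D$ acts term by term. Every term
is therefore annihilated by the given operator. The nonzero terms are
linearly independent over $\C$ and lie in a field with constants $\C$.
Their number is at most the order of the operator.
\end{proof}

\section{Exponential fields in a sector}
\label{sec:sector}

Let $S$ be a closed sector on the Riemann surface of the logarithm.
Functions and estimates ``on $S$'' are understood on some slightly
wider sector, for large $|z|$. Let $\MM(S)$ be the resulting field of
meromorphic germs. A differential field $k_0$ with
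$\C(z)\subset k_0\subset\MM(S)$ is \emph{moderate} if each of its
elements is holomorphic and of polynomial growth on $S$.

Fix such a field. Let $\Lambda\subset k_0$ be a finite-dimensional
$\Q$-space of polynomials in some $z^{1/\nu}$ without constant term.
Measuring degrees in $z$, we assume that
\begin{equation}\label{eq:opening}
 \text{the opening of $S$ exceeds }\pi/\deg Q
 \quad\text{for all }Q\in\Lambda\setminus\{0\}.
\end{equation}
Until the end of Section~\ref{sec:descent}, put $\cR=k_0[e^Q:Q\in\Lambda]$
and let $K=k_0(e^\Lambda)$ be its fraction field.

\begin{theorem}[Descent in a sector]\label{thm:sector}
Let $K\subset L\subset\MM(S)$, where $L/K$ is either finite or a
differential curve with a polar place. Then $L=k_*K$, where $k_*/k_0$
is an extension of the same kind. In the second case, $h(L/K)$ is
holomorphic and of polynomial growth on $S$.
\end{theorem}

We fix $L$ as in the theorem, and put $\cA=L$ in the finite case.

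\subsection{Holomorphic elements and their growth}

Let $d$ be the largest degree occurring in $\Lambda$ and put
$\beta(z)=|z|^d$. If $\Lambda=0$, put $\beta(z)=\log|z|$.

\begin{lemma}\label{lem:growth}
For each $\phi\in\cA$ there is $q\in\cR\setminus\{0\}$ such that
$\psi=q\phi$ is holomorphic on $S$ and $\log^+|\psi|=O(\beta)$.
\end{lemma}

\begin{proof}
In the finite case, choose $q\phi$ integral over $\cR$. In the other
case we may assume that $\phi$ has a pole at every polar place. Choose
$x\in L$ with a simple zero at each of these places. By
\eqref{eq:order}, each of
\[
 Dx,\qquad D(1/x),\qquad D\phi/\phi
\]
has a pole wherever $\phi$ does. Hence $\phi$ is integral over the
$K$-algebra generated by any one of them. Let $q_0\in\cR$ be a common
denominator for three such integral equations, and put
$\psi=q_0^N\phi$. We have
$q_0D\phi/\phi=q_0D\psi/\psi-NDq_0$. For large $N$, therefore, $\psi$
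is integral over each of
\[
 \cR[Dx],\qquad\cR[D(1/x)],\qquad\cR[D\psi/\psi].
\]
At any point of $S$, either $x$ or $1/x$ is holomorphic. The first two
relations thus show that $\psi$ is holomorphic.

The third gives $|\psi|\le e^{C\beta}(1+|\psi'/\psi|)^C$. Consequently
there are $\delta,C_1>0$ such that
$|\psi'/\psi|\ge|\psi|^\delta$ wherever $|\psi|\ge e^{C_1\beta}$.
At such points the gradient of $|\psi|^{-\delta}$ has length at least
$\delta$. Suppose that $|\psi(z_0)|>e^{2C_1\beta(z_0)}$ with $|z_0|$
large. On the disc $|z-z_0|\le1$, the function
$|\psi|^{-\delta}+\frac\delta2|z-z_0|$ attains its minimum at an
interior point $z_1$, and $|\psi(z_1)|\ge|\psi(z_0)|$. Minimality bounds
the gradient of $|\psi|^{-\delta}$ at $z_1$ by $\delta/2$, a contradiction.
\end{proof}

\subsection{A generic ray}

From now on $\Lambda\ne0$. Let $\Lambda'$ consist of its elements of
degree less than $d$, and let $Q_1,\dots,Q_n$ be a basis of a
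complement. Put
\[
 k=k_0(e^{\Lambda'}),\qquad
 u^\mu=e^{\mu_1Q_1+\dots+\mu_nQ_n},\qquad
 \text{so that }K=k(u^\mu:\mu\in\Q^n).
\]
Choose a ray $\arg z=\theta$, close to the bisector of $S$, on which no
leading term of a nonzero element of $\Lambda$ is purely imaginary.
This excludes countably many directions. For functions defined near the
ray, set
\[
 \|\phi\|=\limsup_{r\to\infty}|\phi(re^{i\theta})|^{1/r^d}.
\]

In a thin sector about the ray, a nontrivial sum $\sum a_Qe^Q$ with
$a_Q\in k_0$ is asymptotic to one of its terms. Hence the $e^Q$ are
linearly independent over $k_0$. Moreover, $\|\cdot\|$ is a
non-Archimedean absolute value on $K$. It is trivial on $k$, the values
$\|u^\mu\|$ are distinct, and the residue field is $k$.

Since discriminants have no zeros in a sufficiently thin sector, we can
realize $\ol K$ by holomorphic germs along the ray. For $a\in\ol K$ the
upper limit above is a limit. Indeed, the set of limit values is
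connected, and it is finite by the Newton polygon of $a$ over $K$.
Thus $\|\cdot\|$ is an absolute value on $\ol K$.

For a holomorphic function of order $d$ and finite type in a sector
about the ray, $\log\|\phi\|$ is the value at $\theta$ of the
Phragm\'en--Lindel\"of indicator. We use the standard properties of the
indicator from \cite[Chapter~I]{Levin}. Together with Cauchy's estimate
they give
\begin{equation}\label{eq:contract}
 \|D\phi\|\le\|\phi\|.
\end{equation}

\begin{lemma}\label{lem:lower}
Let $\psi$ be holomorphic on $S$ with $\log^+|\psi|=O(|z|^d)$. There is
$\eta>0$ such that $\|\chi\|\ge\eta$ for every nonzero $k$-linear
combination $\chi$ of the functions $\psi^{(i)}$ and
$\psi^{(i)}\psi^{(j)}$, $i,j\ge0$.
\end{lemma}

\begin{proof}
Clearing a denominator in $k_0[e^{\Lambda'}]$ does not change
$\|\chi\|$. We may therefore assume that $\chi$ is holomorphic on $S$.
Its indicator is then at most a constant $\sigma>0$ depending only on
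$\psi$. By \eqref{eq:opening}, choose $\pi/(2d)<b<c<\pi/d$ such that $S$
contains the directions $\theta\pm c$. By trigonometric convexity, the
indicator at $\theta\pm t$, $0\le t\le b$, is at most
\[
 \frac{\log\|\chi\|\,\sin d(c-t)+\sigma\sin dt}{\sin dc}.
\]
This is at most $-1$ once $\|\chi\|$ is smaller than a constant $\eta$.
Then $\chi=O(e^{-|z|^d/2})$ in a sector of opening greater than $\pi/d$.
By Watson's lemma such a function vanishes identically.
\end{proof}

\section{Valuations along the ray}
\label{sec:valuations}

In this section $L/K$ is a curve. Fix $\psi\in\cA$, holomorphic on $S$,
with $\log^+|\psi|=O(|z|^d)$, and put
\[
 V_M=\sum_{i+j\le M}k\,\psi^{(i)}\psi^{(j)},\qquad V=\bigcup_MV_M.
\]
We shall prove that $\dim_kV_M=O(M)$.

Let $\wt\cA=\ol K\cA$, and let $U$ be the Berkovich analytification of
$\operatorname{Spec}\wt\cA$ over the completion of $\ol K$. Its points
are the multiplicative seminorms on $\wt\cA$ that extend the absolute
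value of $\ol K$. We use the structure theorem for curves, as presented
in~\cite{BPR}. The space $U$ retracts onto a skeleton, which is a finite
graph with rays. The components of the complement are open discs, each
with a single boundary point. For $\phi\in\wt\cA$, the function
$\log|\phi|$ is convex on each edge, and on each disc it is bounded by
its value at the boundary point. Points of types $1$ and $4$ have
neighbourhood bases consisting of discs.

\subsection{Reduction to finitely many absolute values}

\begin{lemma}\label{lem:shilov}
There are absolute values $|\cdot|_1,\dots,|\cdot|_l$ on $\wt L$,
extending that of $\ol K$, such that $\|\phi\|=\max_i|\phi|_i$ on
$\wt\cA$ and $|D\phi|_i\le|\phi|_i$ on $\wt L$.
\end{lemma}

\begin{proof}
For $\phi\in\wt\cA$, the function $|\phi(re^{i\theta})|^{1/r^d}$ is
continuous and bounded for large $r$, by Lemma~\ref{lem:growth}.
Consider the joint cluster set $\Xi$ of all these functions as
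$r\to\infty$. It is a continuous image of the Stone--\v Cech remainder
of a half-line, so it is compact and connected. Its points belong to
$U$, and $\|\phi\|=\max_\Xi|\phi|$.

If $\Xi$ lies in one of the open discs, it is a compact subtree and has
a largest point. Otherwise it contains the boundary point of every disc
that it meets. Its intersection with the skeleton then equals its image
under the retraction, and is a compact connected finite graph. The
maximum is attained at a vertex of that graph. In both cases finitely
many points of $\Xi$ suffice.

None of these is a $\ol K$-rational point. Otherwise $\Xi$ would reduce
to that point, and some nonzero $\phi\in\cA$ would have $\|\phi\|=0$,
contrary to Lemmas~\ref{lem:growth} and~\ref{lem:lower}. The chosen
points are therefore absolute values on $\wt L$.

Take a minimal such set. For each $i$ there is $g\in\wt\cA$ with
$|g|_i>|g|_j$ for all $j\ne i$. Given $\phi\in\wt\cA\setminus\{0\}$, we
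have $\|\phi g^m\|=|\phi g^m|_i$ for large $m$. By \eqref{eq:contract},
the logarithmic derivatives of $g$ and of $\phi g^m$ have $i$th
absolute value at most one. Hence so does $D\phi/\phi$, and the
inequality passes to quotients.
\end{proof}

\subsection{Discreteness of the values}

When $n>1$, the value group of $k(u_1,\dots,u_n)$ is already dense.
The differential equation nevertheless prevents the values on $V$ from
accumulating. Results of this kind for series solutions go back to
Grigoriev and Singer~\cite{GS}.

\begin{lemma}\label{lem:discrete}
Let $|\cdot|$ be one of the absolute values in Lemma~\ref{lem:shilov}.
There is an absolute value $|\cdot|'$ on $\wt L$, extending that of
$\ol K$, such that $|\cdot|\le|\cdot|'$ on $\wt\cA$ and, for each
$\eta>0$, only finitely many values of $|\cdot|'$ on $V$ are at
least $\eta$.
\end{lemma}

\begin{proof}
We embed $(\wt L,|\cdot|')$ isometrically in a field
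$\TT(\kappa,\Gamma)$, with $k\subset\kappa$, so that
\begin{equation}\label{eq:support}
 \supp D\phi\subset\supp\phi+\cG\qquad(\phi\in\wt L)
\end{equation}
for one grid $\cG$. All elements of $V$ are then supported in one
translate of a grid, which proves the lemma. In each case $u^\mu$ is
sent to the power of $t$ with the same absolute value.

\smallskip\noindent
\emph{Points of type $2$ or $3$.}
Take $|\cdot|'=|\cdot|$. There is $x\in\wt L$ such that either $|x|=1$
and the residue of $x$ is transcendental over $\ol k$, or
$|x|\notin|\ol K|$. In the first case put $\kappa=\ol{k(x)}$. In the
second put $\kappa=\ol k$ and send $x$ to a power of $t$. This embeds
$K(x)$ isometrically in a field $\TT$. Since $\TT$ is algebraically
closed, the embedding extends isometrically to $\wt L$.

There are two termwise derivations of $\TT$ that do not enlarge
supports: $D_0$, which extends $D|_K$ and kills $x$, and
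$x\partial/\partial x$, which kills $K$. The identity
\[
 D=D_0+\frac{Dx}{x}\,x\frac{\partial}{\partial x}
\]
holds on $K(x)$, hence on $\wt L$. As $|Dx/x|\le1$, this gives
\eqref{eq:support}. Note that the bound on $D$ was used only for the
one element $x$.

\smallskip\noindent
\emph{Points of type $1$ or $4$.}
Choose $x\in L\setminus\ol K$ and put $R=Dx$. Take a closed disc
$\Delta\subset U$ containing our point, on which $x$ is a coordinate,
$R$ is analytic, and $|dR/dx|$ has a constant value $\lambda$. This is
possible because small discs avoid any given finite set of
$\ol K$-points. We also use that, in residue characteristic zero, a
function with zero-free derivative on a disc multiplies all distances
by the absolute value of that derivative. After shrinking, $\Delta$
has a centre $c\in\ol K$ and radius $r=|x-c|$, and
\begin{equation}\label{eq:centre}
 |R-Dc|=|D(x-c)|\le r.
\end{equation}

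Suppose that $\lambda\le1$. Then $R$ varies by at most $r$ on $\Delta$,
so \eqref{eq:centre} holds throughout $\Delta$. Let $|\cdot|'$ be the
supremum norm of $\Delta$, a point of type $2$. The preceding case
applies to the element $(x-c)/a$, where $a\in\ol K$ and $|a|=r$.

Suppose that $\lambda>1$. The image $R(\Delta)$ is a disc of radius
$\lambda r$, and it contains $Dc$ by \eqref{eq:centre}. Choose a point
of $\Delta$, with coordinate $c_1\in\ol K$, at which $R=Dc$. Then
$|x-c_1|\le r/\lambda$. Repeating this step shows that $x$, and hence
$\wt L$, lies in the completion of $\ol K$. Embed $\ol K$ in
$\TT(\ol k,\Gamma)$ and $\wt L$ in the completion of that field.
By continuity, $D$ acts termwise. It remains to prove that $x\in\TT$,
for then $\wt L\subset\TT$ and we can take $|\cdot|'=|\cdot|$.

Let $G(x,Dx)=0$ be the irreducible relation over $\ol K$. At $(x,Dx)$
we have $|G_X|=\lambda|G_Y|>|G_Y|$. Write $x=c+ay$, with $a,c\in\ol K$,
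$|y|=1$ and $|a|$ small. Expand the relation at $(c,Dc)$ and divide by
$aG_X(c,Dc)$. Since $|Da|\le|a|$, the result is
\[
 y=y_0+P(y,Dy),\qquad y_0\in\ol K,\quad P\in\ol K[X,Y],
\]
where all coefficients of $P$ have absolute value less than one.
In particular $|y_0|\le1$, and the right side is a contraction of the
unit ball. Its iterates, starting from zero, are supported in any grid
that contains the supports of $y_0$ and of the coefficients of $P$.
So is their limit $y$.
\end{proof}

\begin{proposition}\label{prop:dimension}
We have $\dim_kV_M=O(M)$.
\end{proposition}

\begin{proof}
The elements of $V_M$ have poles of order $O(M)$ at the polar places
and no other poles. Thus $\dim_KKV_M=O(M)$.

Let $|\cdot|_i'$ be given by Lemma~\ref{lem:discrete}, and let $c>0$.
Elements of $V_M$ whose classes are $k$-linearly independent in
\[
 \{\chi\in V_M:|\chi|_i'\le c\}\big/\{\chi\in V_M:|\chi|_i'<c\}
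\]
are $K$-linearly independent, because $K$ has residue field $k$. Each
such quotient therefore has dimension $O(M)$. Take $\eta$ from
Lemma~\ref{lem:lower}. The number of values $c\ge\eta$ that occur is
bounded independently of $M$. Hence the conditions $|\chi|_i'<\eta$,
$1\le i\le l$, define a subspace of codimension $O(M)$ in $V_M$.
Its elements satisfy $\|\chi\|<\eta$, so it is zero.
\end{proof}

\section{Descent of the coefficient field}
\label{sec:descent}

Keep the notation of Section~\ref{sec:valuations}. Fix a polar place
$p$ and assume that $\psi$ has a pole there. In $\Pi$ write
\begin{equation}\label{eq:puiseux}
 \psi=\sum_{a\ge b_0}\hat\psi_a\tau^a,\qquad
 \psi_a\in\ol K,\quad a\in\tfrac1{e_p}\Z,\quad
 b_0<0,\quad\psi_{b_0}\ne0.
\end{equation}

\subsection{The Puiseux coefficients}

We isolate a single coefficient by a bilinear operator, in the manner
of the Rankin--Cohen brackets. Put $(a)_i=a(a-1)\cdots(a-i+1)$.

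\begin{lemma}\label{lem:bracket}
Let $a_0,b_0\in\Q$ with $b_0<0$, and let $E\subset\Q^2$ be a finite set
of pairs $(a,b)$ with $a<a_0$. For every large integer $m$ there are
$c_i\in\Q$ such that $B(a,b)=\sum_{i=0}^mc_i(a)_i(b)_{m-i}$ vanishes
on $E$ but not at $(a_0,b_0)$.
\end{lemma}

\begin{proof}
For fixed $a,b,i$ and large $m$ we have, with $\epsilon=1/m$,
\[
 (a)_i(b)_{m-i}=(b)_m(-m)^{-i}w_{a,b}(i),\qquad
 w_{a,b}(i)=(a)_i\prod_{j=1}^i\bigl(1-(b+j)\epsilon\bigr)^{-1}.
\]
Regard $\epsilon$ as an indeterminate. The coefficient of each power of
$\epsilon$ in the product is a polynomial in $i$. Suppose that the
sequence $w_{a_0,b_0}$ were a $\Q(\epsilon)$-linear combination of the
$w_{a,b}$, $(a,b)\in E$. Taking the coefficient of $\epsilon^0$ would give
$(a_0)_i=\sum_{a<a_0}P_a(i)(a)_i$ for all $i$, with finitely many
polynomials $P_a$. Multiplying by $t^i/i!$ and summing, we obtain
\[
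 (1+t)^{a_0}=\sum_{a<a_0}P_a(t\partial_t)(1+t)^a.
\]
But $t\partial_t(1+t)^a=a(1+t)^a-a(1+t)^{a-1}$, so only exponents
smaller than $a_0$ occur on the right. This is impossible.

Hence some linear form over $\Q(\epsilon)$ in finitely many terms of a
sequence vanishes on the $w_{a,b}$, $(a,b)\in E$, but not on
$w_{a_0,b_0}$. Specialize $\epsilon=1/m$ and use $(b_0)_m\ne0$.
\end{proof}

Let $\Omega=\bigcup_m\ol k((\tau^{1/m}))$. This is an algebraically closed
differential subfield of $\Pi$, linearly disjoint from $\ol K$ over
$\ol k$. In particular, $u_1,\dots,u_n$ are algebraically independent
over $\Omega$.

\begin{proposition}\label{prop:finite}
There is a finite representation
\begin{equation}\label{eq:separate}
 \psi=\sum_i\hat w_i\,\omega_i,\qquad
 \hat w_i\in\sC,\quad\omega_i\in\Omega.
\end{equation}
In particular, $\psi$ is annihilated by a nonzero operator in $\Omega[D]$.
\end{proposition}

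\begin{proof}
Suppose that $\chi_1,\dots,\chi_s\in V_{M_0}$ have poles at $p$, and
that their leading coefficients in $\ol K$ are linearly independent over
$k$. Then all the $D^j\chi_i$ are linearly independent over $k$.
Indeed, among the terms of largest pole order in a relation, each index
$i$ occurs at most once, with leading coefficient a nonzero
$k$-multiple of that of $\chi_i$. Thus $\dim_kV_M\ge s(M-M_0)$.
By Proposition~\ref{prop:dimension}, the leading coefficients of all
elements of $V$ with a pole at $p$ span a finite-dimensional
$k$-space $W$.

Let $\psi_{a_0}\ne0$. Let $E$ consist of the pairs
$(a,b)\ne(a_0,b_0)$ of exponents in \eqref{eq:puiseux} with
$a+b\le a_0+b_0$. All of them have $a<a_0$. With the coefficients of
Lemma~\ref{lem:bracket},
\[
 \sum_ic_i\psi^{(i)}\psi^{(m-i)}
 =\sum_{a,b}B(a,b)\hat\psi_a\hat\psi_b\tau^{a+b-m}.
\]
For large $m$ this element of $V$ has a pole, with leading coefficient
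$B(a_0,b_0)\psi_{a_0}\psi_{b_0}$. Hence every $\psi_a$ lies in
$\psi_{b_0}^{-1}W$. Expanding the $\psi_a$ in a basis $(w_i)$ of this
space gives \eqref{eq:separate}. All derivatives of $\psi$ then lie in
the finite-dimensional space $\sum_i\Omega\hat w_i$.
\end{proof}

\subsection{A curve over the smaller field}

Geometrically, the next proposition says that the images of the polar
divisor under the flow are fibres of a rational function.

\begin{proposition}\label{prop:pencil}
The differential field $k_1=L\cap\Omega$ has transcendence degree one
over $k$.
\end{proposition}

\begin{proof}
The degree is at most one, since the $u_j$ are algebraically
independent over $\Omega$. By \eqref{eq:hat}, $u_j/\hat u_j\in\Omega$.
Thus $u_1,\dots,u_n,\psi$ lie in $\sC\Omega$, which has transcendence
degree at most $n$ over $\Omega$. Let
\[
 G(u_1,\dots,u_n,\psi)=0
\]
be their irreducible relation over $\Omega$, with one coefficient equal
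to $1$. Some coefficient is transcendental over $k$, because $\psi$ is
transcendental over $K$. It suffices to show that all the coefficients
lie in $L$.

Suppose that a coefficient $c$ does not. Choose an $L$-isomorphism
$\iota:\Pi\to\Pi'$ such that $\Pi'$ is free from $\Pi$ over $L$ and
$\iota(c)\ne c$. This is automatic if $c$ is transcendental over $L$,
and otherwise we send $c$ to a different conjugate. Extend the
derivations to $\Pi\Pi'$ and put $\Omega'=\iota(\Omega)$.

We claim that $\Omega$ and $\Omega'$ are free over $k$. Let
$\Omega_0\subset\Omega$ be finitely generated over $k$, of
transcendence degree $s$, and contain the coefficients of $G$. Put
$\Omega_0'=\iota(\Omega_0)$. We have $\trdeg(L/k)=n+1$ and
$\trdeg(L\Omega_0/k)=n+s$, so freeness over $L$ gives
\[
 \trdeg(L\Omega_0\Omega_0'/k)=n+1+2(s-1).
\]
The polynomials $G$ and $\iota G$ are absolutely irreducible and not
proportional. Both vanish at $(u,\psi)$, so
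$\trdeg(L\Omega_0\Omega_0'/\Omega_0\Omega_0')\le n-1$. It follows that
$\trdeg(\Omega_0\Omega_0'/k)\ge2s$, which proves the claim.

Consequently $\Omega$ and $\Omega'$ are linearly disjoint over $\ol k$,
and $\Omega\Omega'$ embeds differentially in
$\bigcup_m\Omega'((\tau^{1/m}))$. Let $v$ be the order in $\tau$. It is
trivial on $\Omega'$. It is also trivial on the constants $C_0$ of
$\Omega\Omega'$, since $D$ lowers a nonzero order by one. Let $C_1$ be
the constants of $\Pi\Pi'$. A transcendence basis of $C_1/C_0$ remains
algebraically independent over $\Omega\Omega'$. Extend $v$ to this basis
by the Gauss valuation, and then to $C_1\Omega\Omega'$. The extension is
trivial on $C_1$.

Since $\iota$ fixes $\psi$, formula \eqref{eq:separate} gives
$\psi=\sum\iota(\hat w_i)\iota(\omega_i)$, and therefore $v(\psi)\ge0$.
On the other hand, separate from each $\omega_i$ its finitely many
negative powers of $\tau$, written with constant coefficients. Then
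\eqref{eq:separate} gives
\[
 v\Bigl(\psi-\sum_{a<0}\hat\psi_a\tau^a\Bigr)\ge0.
\]
Hence $v(\psi)=b_0<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
Suppose that $\Lambda\ne0$. We first find a differential field
$k_1\supset k$ with $L\cap\ol k_1=k_1$ and $L\subset\ol k_1K$.

If $L/K$ is a curve, take $k_1=L\cap\Omega$. Both $L/k_1$ and
$L\Omega/\Omega$ have transcendence degree $n$, so $L\ol k_1$ and
$\Omega$ are linearly disjoint over $\ol k_1$. The linear dependence of
the derivatives of $\psi$ in Proposition~\ref{prop:finite} therefore
holds over $\ol k_1$. Lemma~\ref{lem:finite-sum} gives
$\psi\in\ol k_1K$. By Lemma~\ref{lem:growth}, the functions $\psi$ to
which this applies generate $L$ over $K$.

If $L/K$ is finite, take $k_1=L\cap\ol k$. Let $\psi\in L$ be as in
Lemma~\ref{lem:growth}, and embed $\ol K$ isometrically in a field
$\TT(\ol k,\Gamma)$. The expansion of $\psi$ has finitely many terms
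$c_\mu u^\mu$ of absolute value at least the constant $\eta$ of
Lemma~\ref{lem:lower}. As each $c_\mu$ is algebraic over $k$, some
nonzero $T\in k[D]$ annihilates all these terms. Then $\|T\psi\|<\eta$,
so $T\psi=0$. Again Lemma~\ref{lem:finite-sum} gives $L\subset\ol k_1K$.

In both cases $K$ and $\ol k_1$ are linearly disjoint over $k$.
Galois theory applied to $k_1K\subset L\subset\ol k_1K$ now yields
$L=k_1K$. By linear disjointness $k_1/k$ is finitely generated. If it
is a curve, it has a polar place, because its base change $L/K$ does.
Induction on $\dim\Lambda$, applied to $k_1/k$, gives $L=k_*K$.

Finally, $h(L/K)=h(k_*/k_0)$ by Lemma~\ref{lem:canonical}. This function
is holomorphic and of polynomial growth by Lemma~\ref{lem:growth} with
$\Lambda=0$.
\end{proof}

\section{Solutions in the whole plane}
\label{sec:global}

We return to the coefficient field $K$ of the introduction. If a
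solution $f$ of a non-Fuchsian equation \eqref{eq:main} is
transcendental over $K$, then $L=K(f,f')$ is the function field of
$F=0$. It is a differential curve with a polar place, and
$h(L/K)$ belongs to $\MM(\C)$.

\subsection{Exponential polynomial coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $Q_j(0)=0$. Let $\Lambda$ be the $\Q$-span of the $Q_j$,
and put $k_0=\C(z)$ and $K'=k_0(e^\Lambda)$. Theorem~\ref{thm:sector}
applies on every sector of opening greater than $\pi$.

If $f\in\MM(\C)$ is algebraic over $K'$, then $K'(f)=k_*K'$, where
$k_*\subset\MM(\C)$ is algebraic over $\C(z)$. A single-valued algebraic
function is rational. Hence $f\in K'$, which is \eqref{eq:form}.

Now suppose that a solution $f$ is transcendental over $K$. If it is
also transcendental over $K'$, then $h(L/K)=h(LK'/K')$ has polynomial
growth on two sectors that cover a neighbourhood of infinity. It is
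therefore rational, although it is transcendental over $K'$. So $f$ is
algebraic over $K'$, and $L$ is contained in a field
$P=\C(z,e^{Q_1/q},\dots,e^{Q_n/q})$.

Expand $L$ at a polar place. Apply Lemma~\ref{lem:extend} first to
$\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ and then to
$\operatorname{diag}(e^{Q_j/q})$. The expansion extends to an embedding
of $P$ in $\sC'((\tau))$. This contradicts \eqref{eq:branched}.
\end{proof}

\begin{corollary}\label{cor:integral}
An entire root of a monic polynomial whose coefficients are exponential
polynomials of order at most $d$ is itself an exponential polynomial of
order at most $d$.
\end{corollary}

\begin{proof}
By \eqref{eq:form} it lies in the fraction field of $\C[z][e^\Lambda]$,
where $\Lambda$ is spanned by the exponents in the coefficients. This
ring is a directed union of Laurent polynomial rings over $\C[z]$, so it
is integrally closed.
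\end{proof}

\subsection{Coefficients from a linear system}

We use the summation theorem for systems with one level
\cite[Chapter~7]{vdPS}. For all directions outside a discrete set, there
is a sector of opening greater than $\pi/\rho$, bisected by that
direction, on which $\widehat H$ has a Borel sum $H$. The matrix
$Hz^Je^{Bz^\rho}$ is a fundamental solution. Summation is an injective
morphism of differential algebras, and a sum is asymptotic to its series.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $P$ be obtained from $P_0$ by adjoining $z^{1/\nu}$ and the entries
of $z^J$ and $e^{Bz^\rho}$. It is a Picard--Vessiot field over $\C(z)$,
with regular finite singularities. Continue it analytically to a
summation sector $S$. There it equals $k_0(e^{\Lambda_0})$, where
\[
 k_0=\C(z^{1/\nu},z^J,H)
\]
and $\Lambda_0$ is the group generated by the entries of $Bz^\rho$ and
the additional exponents $Q$, normalized by $Q(0)=0$. The eigenvalues of
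$J$ are real, so a nonzero polynomial in the generators of $k_0$ is
asymptotic on $S$ to some $cz^a(\log z)^b$ with $c\ne0$. Thus $k_0$ is
moderate. The space $\Lambda=\Q\Lambda_0$ satisfies \eqref{eq:opening}.
Finitely many summation sectors cover all directions in the plane.

Suppose that $f$ is transcendental over $K$. If it is transcendental
over $P$, Theorem~\ref{thm:sector} shows as before that $h(L/K)$ is
rational, which is absurd. Hence $LP/P$ is finite. We show that this
extension is unramified, by the argument underlying the density
theorems of Schlesinger and Ramis; compare \cite{vdPS}.

Let $\mathcal P$ be the Picard--Vessiot ring of $P$, and $G$ its Galois
group. The ring $\mathcal P$ is smooth over $\C(z)$ and has no nonzero
proper $G$-stable ideal. Let $Z\subsetneq\operatorname{Spec}\mathcal P$
be the closed set over which the integral closure of $\mathcal P$ in
$LP$ is not \'etale. Its stabilizer $G'$ is a closed subgroup of $G$.
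It contains the monodromy group, because continuation along a loop is an
automorphism of $LP$.

For each summation sector, the torus
$\operatorname{Hom}(\Lambda_0,\C^*)$ acts on $P$ by rescaling the
exponentials. It is a subgroup of $G$ with fixed field $k_0$.
Theorem~\ref{thm:sector} gives
\[
 LP(e^{\Lambda_0/q})=k_*(e^{\Lambda_0/q})
\]
for some $q$ and some finite extension $k_*/k_0$. Every element of the
torus extends to an automorphism of this field. Its branch locus is
still $Z$, since we have only adjoined roots of units of $\mathcal P$.
Thus the torus lies in $G'$.

An element of $P$ fixed by $G'$ is therefore single-valued and of
polynomial growth at infinity. It is meromorphic at the finite
singularities, because these are regular. So it is rational. The Galois
correspondence gives $G'=G$, and hence $Z=\varnothing$.

Expand $L$ at a polar place. Since $\C(z)\subset K\subset\sC[[\tau]]$,
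Lemma~\ref{lem:extend} extends the expansion to $LP$ and sends
$\mathcal P$ into $\sC'[[\tau]]$. By Hensel's lemma the finite \'etale
integral closure is also sent into $\sC'[[\tau]]$. Hence
$L\subset\sC'((\tau))$, contrary to \eqref{eq:branched}.
\end{proof}

\section{Examples and sharpness}
\label{sec:examples}

\subsection{A counterexample with Liouvillian coefficients}

We construct a function that vanishes exactly at the integers, in a
differential field over which $e^{2\pi iz}$ is transcendental.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Put $E_j=e^{2\pi iz^j}-1$ and
\[
 b=\frac{2\pi i\,E_6}{z^2E_2E_3}\in K_0=\C(z,E_2,E_3,E_6).
\]
Away from the origin, the zeros of $E_j$ are simple, and every zero of
$E_2$ or $E_3$ is a zero of $E_6$. The numbers $z^2$ and $z^3$ are both
integers exactly when $z$ is an integer. At an integer $m\ne0$, the
function $b$ has a simple pole with residue
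\[
 \frac{2\pi i\cdot12\pi im^5}{m^2\cdot4\pi im\cdot6\pi im^2}=1.
\]
Also $b\sim1/z$ at the origin, and there are no other poles. Hence
$a=\exp\int b$ is entire, with simple zeros at the integers and no
others. The quotient $a/E_1$ is entire and zero-free, so it has an
entire square root $f$. Logarithmic differentiation gives
\[
 f'=\Bigl(\frac b2-\pi i\Bigr)f-\frac{\pi i}{a}\,f^3.
\]
The coefficients lie in the Liouvillian field $K=K_0(a)$.

If $f$ were algebraic over $K$, then so would be $g=e^{2\pi iz}=1+a/f^2$.
Both $a'/a$ and $g'/g$ lie in $K_0$. By the Kolchin--Ostrowski
theorem~\cite{Kolchin}, their algebraic dependence forces a relation
$c=a^lg^m\in K_0^*$ with integers $(l,m)\ne(0,0)$. The functions
$z,E_1,E_2,E_3,E_6$ are algebraically independent, so $l\ne0$. We obtain
\[
 lb+2\pi im=c'/c
\]
in the rational function field $K_0$. Multiply by $E_2$ and set $E_2=0$.
If $s$ is the order of $c$ along this divisor, the result is
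$2\pi il\,E_6/(z^2E_3)=4\pi isz$. This contradicts the algebraic
independence of $z,E_3,E_6$.
\end{proof}

\subsection{The remaining hypotheses}

Fuchsian equations must be excluded in genus one as well as in genus
zero. The functions $e^{e^z}$ and $\wp(e^z)$ have infinite order and solve
\[
 f'=e^zf,\qquad f'^2=e^{2z}(4f^3-g_2f-g_3),
\]
respectively. The class of solutions in Theorem~\ref{thm:main} cannot
be reduced: any quotient $s$ of exponential polynomials solves the
non-Riccati equation $f'=s'+(f-s)^3$.

The angle in \eqref{eq:opening} cannot be lowered. The function
$\sqrt{1+e^z}$ is holomorphic on every closed sector inside the left
half-plane, but it does not belong to $\ol{\C(z)}(e^{z/q})$ for any $q$.

We do not decide whether Theorem~\ref{thm:linear} holds for all linear
systems over $\C(z)$. When several levels occur, the sectors supplied
by summation are in general too narrow for the exponentials of lowest
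order. Elliptic coefficients and iterated exponentials are also outside
the results proved here. By Theorem~\ref{thm:counter}, any such
extension must use more than the differential algebraicity of the
coefficients.

\end{document}
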